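# Bounded imbalance of quasi-one-dimensional, and exact existence domain of quasi-two-dimensional, symbiotic dipolar solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically which atom numbers $N_1,N_2$ can form a symbiotic soliton in a binary dipolar Bose–Einstein condensate whose components are self-repulsive ($a_1,a_2>a_{\rm dd}$). In the quasi-one-dimensional (quasi-1D) mean-field model we prove that a ground state exists whenever
$$\frac{a_2-a_{\rm dd}}{a_{\rm dd}-a_{12}}\le \frac{N_1}{N_2}\le\frac{a_{\rm dd}-a_{12}}{a_1-a_{\rm dd}},$$
provided this interval has positive length. For $a_{12}\ge-2a_{\rm dd}$ the window is sharp: a ground state can hold only a bounded number of atoms beyond it, however large the soliton. For the $^{166}$Er–$^{164}$Er mixture with $a_{12}=0$ the window is $16/65\le N_1/N_2\le 65/3$. In the quasi-two-dimensional (quasi-2D) model we prove that a ground state exists if and only if $(N_1,N_2)$ lies strictly between a binding curve and a collapse curve. This domain contains arbitrarily imbalanced solitons. The ground states obtained are orbitally stable.

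## I. Introduction

A bright soliton of a Bose–Einstein condensate (BEC) is a wave packet in which attraction between the atoms balances dispersion. A two-component soliton is called symbiotic when each component repels itself and the pair is held together by interspecies attraction [1,2]. For contact forces, the existence of such states has been proved at prescribed chemical potentials [3,4]. An experiment prescribes the atom numbers instead, and then surplus atoms may escape. Existence and stability at prescribed atom numbers were proved for self-attractive mixtures in Ref. [5]. Saturation of the majority component has been found numerically in quantum droplets [6].

Dipolar forces support anisotropic quasi-2D solitons [7], whose thresholds in one-component gases have recently been studied variationally and numerically [8]. For trapped one-component gases, the reduced dipolar equations were analyzed in Ref. [9], and Eychenne and Rougerie found the exact quasi-2D collapse threshold [10].

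Adhikari [11] showed numerically that the interspecies dipolar force alone can bind a symbiotic soliton. He obtained quasi-1D and quasi-2D $^{166}$Er–$^{164}$Er solitons for selected atom numbers and tested their stability by real-time propagation. In the imbalanced quasi-1D states the majority component had a very long tail. Those computations leave open whether the tail is bound, how much imbalance a soliton tolerates, and where the existence domain ends.

In this paper we answer these questions for the ground states of the models of Ref. [11]. The quasi-1D soliton resembles an atom. It has two "net charges," linear in $N_1$ and $N_2$. It exists when neither is positive, and neither can exceed a constant independent of its size. These statements are analogues of Zhislin's binding theorem [12] and of the Benguria–Lieb bound on the excess charge in Thomas–Fermi–von Weizsäcker theory [13], which suggested them. Here there is no nucleus and no Coulomb field, and the proofs are different. The quasi-2D soliton behaves in the opposite way: it can bind any number of majority atoms. We know of no earlier rigorous result on these binary dipolar models.

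In Sec. II we present the models. In Sec. III A we establish some common facts, and then treat the quasi-1D soliton (Theorem 1) and the quasi-2D soliton (Theorem 2). In Sec. III B we prove dynamical stability (Theorem 3). Section IV is a summary.

## II. Mean-field model

### A. Three-dimensional model

As in Ref. [11], both species have the same mass ($\hbar=m=1$) and the same dipolar length $a_{\rm dd}>0$, with dipoles along $z$. The scattering lengths are $a_{11}=a_1$, $a_{22}=a_2$ and $a_{12}$. In momentum space the interaction is $4\pi[a_{ij}+a_{\rm dd}(3k_z^2/|\mathbf k|^2-1)]$.

A strong trap freezes $3-d$ directions in a Gaussian of oscillator length $\ell$, where $d=1$ or $2$. Integrating them out gives the Gross–Pitaevskii equations on $\mathbb R^d$,
$$\mathrm i\partial_tu_i=-\tfrac12\Delta u_i+V_iu_i,\qquad V_i=\sum_jg_{ij}n_j+\gamma\,q(D)n. \tag{1}$$
Here $n_i=|u_i|^2$, $\int n_i=N_i$, $n=n_1+n_2$, and $q(D)$ denotes the Fourier multiplier with symbol
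$$q(k)=\int_0^\infty\frac{k_z^2}{k^2+\kappa^2}\,d\nu(\kappa),\qquad 0\le q\le1. \tag{2}$$
The measure $\nu$ is the distribution of $\kappa=|k_\perp|$ under the normalized weight $e^{-k_\perp^2\ell^2/2}$ on $\mathbb R^{3-d}$. The couplings are
$$g_{ij}=\lambda(a_{ij}-a_{\rm dd}),\qquad\gamma=3\lambda a_{\rm dd},\qquad\lambda=4\pi(2\pi\ell^2)^{-(3-d)/2}.$$
For $u=(u_1,u_2)\in H^1$ the energy is $E=K+W$, where
$$K=\tfrac12\sum_i\|\nabla u_i\|_2^2,\qquad W=W_0+\tfrac\gamma2\langle n,q(D)n\rangle,\qquad W_0=\tfrac12\sum_{ij}g_{ij}\!\int n_in_j .$$

### B. Quasi-2D reduction

For motion in the $x$-$z$ plane, $\ell=d_y$ in the notation of Ref. [11], and $\lambda=4\pi/(\sqrt{2\pi}\,\ell)$. Equation (2) becomes $q=\sqrt\pi(\xi_z^2/\xi)e^{\xi^2}\operatorname{erfc}\xi$, with $\xi=k\ell/\sqrt2$ and $\xi_z=k_z\ell/\sqrt2$. The kernel printed in Ref. [11] carries an additional factor $1/(\sqrt{2\pi}d_y)$. We omit it because it is already contained in $\lambda$.

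With $\zeta(k)=k_z^2/k^2$, Eq. (2) gives
$$0\le\zeta-q\le\min\{1,(k\ell)^{-2}\},\qquad q(0,k_z)\ge c|k_z|\ \text{ for small }k_z. \tag{3}$$

### C. Quasi-1D reduction

For motion along $z$, $\lambda=2/\ell^2$ and $d\nu=\ell^2\kappa e^{-\kappa^2\ell^2/2}d\kappa$. Now $q(D)n=n-w*n$, where
$$w(z)=\tfrac12\int\kappa e^{-\kappa|z|}d\nu,\qquad \int w=1,\qquad c\le(1+|z|)^3w(z)\le C, \tag{4}$$
and $w'\in L^1$. Setting $b_i=g_{ii}+\gamma$ and $b=g_{12}+\gamma$, we have
$$V_1=b_1n_1+bn_2-P,\qquad V_2=bn_1+b_2n_2-P,\qquad P=\gamma\,w*n>0. \tag{5}$$

## III. Result and Discussion

We assume $g_{11},g_{22}>0$, so that neither species binds alone. Let $e(\mathbf N)$ be the infimum of $E$ at atom numbers $\mathbf N=(N_1,N_2)$. A *ground state* is a minimizer with $\mathbf N\ne0$.

The dilation $u_\sigma=\sigma^{d/2}u(\sigma\,\cdot)$ with $\sigma\to0$ shows that $e\le0$. If $g_{12}\ge-\sqrt{g_{11}g_{22}}$, then $E\ge K>0$ and there is no ground state. From now on we therefore assume
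$$g_{12}<-\sqrt{g_{11}g_{22}},\quad\text{that is,}\quad a_{\rm dd}-a_{12}>\sqrt{(a_1-a_{\rm dd})(a_2-a_{\rm dd})}. \tag{6}$$
We define the *net charges* $Q_i$ and two positive constants $\delta_i$ by
$$Q_i=(g\mathbf N)_i=g_{i1}N_1+g_{i2}N_2,\qquad\delta_i=g_{ii}-g_{12}.$$
Note that
$$g\,(\delta_2,\delta_1)^T=\det g\,(1,1)^T,\qquad\det g<0. \tag{7}$$

Our example is the mixture of Ref. [11], with $a_1=68a_0$ ($^{166}$Er), $a_2=81a_0$ ($^{164}$Er), $a_{\rm dd}=65a_0$ and $a_{12}=0$. In units of $\lambda a_0$ it has $g_{11}=3$, $g_{22}=16$, $g_{12}=-65$ and $\gamma=195$.

### A. Stationary soliton

A sequence is *minimizing at* $\mathbf N$ if it is bounded in $H^1$, its atom numbers tend to $\mathbf N$, and its energy tends to $e(\mathbf N)$. The problem is *compact at* $\mathbf N$ if every such sequence has a subsequence that converges in $H^1$ after translations.

Given two states $u^a,u^b$, we add their densities by setting $v_i^2=n_i^a+n_i^b(\cdot-y)$. The Cauchy–Schwarz inequality gives $|\nabla v_i|^2\le|\nabla u_i^a|^2+|\nabla u_i^b(\cdot-y)|^2$, so
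$$E[v]\le E[u^a]+E[u^b]+I(y),\qquad I(y)=\sum_i\int V_i^a(x)\,n_i^b(x-y)\,dx. \tag{8}$$
Since $I(y)\to0$ at infinity, $e(\mathbf N+\mathbf M)\le e(\mathbf N)+e(\mathbf M)$. In particular, $e$ is nonincreasing in each $N_i$.

A ground state contains both species, since otherwise $E>0$. Replacing $u_i$ by $|u_i|$, we may take it nonnegative. It solves
$$-\tfrac12\Delta u_i+V_iu_i=\mu_iu_i. \tag{9}$$
By elliptic regularity and the strong maximum principle, $u_i$ is positive and lies in every $H^s$, and $V_i\to0$ at infinity. Hence $\mu_i\le0$ is the bottom of the spectrum of $-\frac12\Delta+V_i$, and $u_i$ decays exponentially if $\mu_i<0$.

**Lemma 1.** *For a ground state, $V_i\in L^1$ and $\int V_i=Q_i$. If $\mu_i=0$, then $d=1$ and $Q_i>0$.*

*Proof.* Equation (2) can be written as
$$q(D)=\int_0^\infty(1+2t/\ell^2)^{-(3-d)/2}(-\partial_z^2)e^{t\Delta}\,dt .$$
We have $\|\partial_z^2e^{t\Delta}n\|_1\le C\min\{t^{-1/2}\|\nabla n\|_1,\,t^{-1}\|n\|_1\}$. So $q(D)n$ is integrable and has integral zero, which proves the first claim.

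If $\mu_i=0$, then $2V_i=\Delta\ln u_i+|\nabla\ln u_i|^2$. For a compactly supported cutoff $\chi$ this gives
$$2\int\chi^2V_i\ge\tfrac12\int\chi^2|\nabla\ln u_i|^2-2\int|\nabla\chi|^2 .$$
In $d\le2$ we can let $\chi\to1$ with $0\le\chi\le1$ and $\int|\nabla\chi|^2\to0$. Thus $0<\int|\nabla\ln u_i|^2\le4Q_i$. (This is the mechanism of weak binding in low dimensions [14].)

If $d=2$, it follows that the mean of $\ln u_i$ over the circle of radius $R$ is $O(\sqrt{\ln R})$. Jensen's inequality then gives $\int u_i^2=\infty$, a contradiction. ∎

The next lemma is the usual concentration-compactness step [15].

**Lemma 2.** *Let $-\infty<e(\mathbf N)<0$ and let $u^k$ be minimizing at $\mathbf N$. After translations, a subsequence converges weakly to a ground state $u^a$ with numbers $\mathbf N^a\le\mathbf N$. Moreover*
$$e(\mathbf N)=e(\mathbf N^a)+e(\mathbf N-\mathbf N^a),$$
*and $u^k-u^a$ is minimizing at $\mathbf N-\mathbf N^a$. If $\mathbf N^a=\mathbf N$, the convergence is strong.*

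*Proof.* Negative energy keeps $\|u^k\|_4$ away from zero. The inequality
$$\|v\|_4^4\le C\|v\|_{H^1}^2\sup_y\int_{|x-y|<1}|v|^2 \tag{10}$$
then yields a nonzero weak limit $u^a$ after translations.

Put $r^k=u^k-u^a$. In $L^2$ we have $u_i^ar_i^k\to0$ and $|r_i^k|^2\rightharpoonup0$. So the atom numbers split, and $E[u^k]=E[u^a]+E[r^k]+o(1)$.

Rescaling the components of $r^k$ by factors tending to 1, and dropping any whose norm tends to 0, shows that $\liminf E[r^k]\ge e(\mathbf N-\mathbf N^a)$. Also $E[u^a]\ge e(\mathbf N^a)$. Subadditivity forces equality in both.

If $\mathbf N^a=\mathbf N$, then $r^k\to0$ in $L^2$ and $L^4$, and hence $K[r^k]\to0$. ∎

**Lemma 3.** *Let $u^a,u^b$ be ground states with numbers $\mathbf N^a,\mathbf N^b$.*

*(i) If $e(\mathbf N^a+\mathbf M)=e(\mathbf N^a)$ with $\mathbf M\ge0$ and $M_i>0$, then $\mu_i^a=0$.*

*(ii) If $e(\mathbf N^a+\mathbf N^b)=e(\mathbf N^a)+e(\mathbf N^b)$, then $d=1$ and $\mathbf N^a\cdot g\mathbf N^b\ge0$.*

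*Proof.* (i) By monotonicity of $e$, replacing $u_i^a$ by $(1+t)u_i^a$ cannot lower the energy for small $t$ of either sign. The derivative at $t=0$ is $2\mu_i^aN_i^a$.

(ii) By Eq. (8), $I\ge0$ everywhere. By Lemma 1, $I$ is integrable and $\int I=\mathbf N^a\cdot g\mathbf N^b$, so this number is nonnegative.

If $d=2$, all four densities decay exponentially, by Lemma 1. Therefore
$$\operatorname{Re}\hat I(k)=\hat I(0)+\gamma\,q(k)(N_1^a+N_2^a)(N_1^b+N_2^b)+O(k^2).$$
By Eq. (3), this exceeds $\hat I(0)$ for small $k=(0,k_z)\neq0$. That is impossible for $I\ge0$. ∎

#### 1. Quasi-1D symbiotic dipolar soliton

**Theorem 1.** *Let $d=1$, $N_1,N_2>0$, and assume Eq. (6).*

*(a) If $Q_1\le0$ and $Q_2\le0$, a ground state exists and the problem is compact at $\mathbf N$.*

*(b) If $a_{12}\ge-2a_{\rm dd}$, there is a constant $Q_*$, depending only on the scattering lengths, $a_{\rm dd}$ and $\ell$, such that every ground state satisfies $Q_1\le Q_*$ and $Q_2\le Q_*$.*

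The condition in (a) is the window
$$\frac{a_2-a_{\rm dd}}{a_{\rm dd}-a_{12}}\le\frac{N_1}{N_2}\le\frac{a_{\rm dd}-a_{12}}{a_1-a_{\rm dd}}. \tag{11}$$
For a ratio inside it, solitons of every size exist. For a fixed ratio outside it, one $Q_i$ grows linearly with the size, so (b) excludes large ground states.

For erbium, the largest number of $^{166}$Er atoms bound by $N_2$ atoms of $^{164}$Er is thus $\frac{65}{3}N_2+O(1)$. With the roles exchanged, it is $\frac{65}{16}N_1+O(1)$. The ratios $1$, $2$, $0.6$ and $0.7$ of the density profiles in Ref. [11] all lie in the window. By Lemma 1, the ground states at these ratios have $\mu_i<0$, so their tails are bound and ultimately decay exponentially.

**Proof of (a).** The Gagliardo–Nirenberg inequality gives
$$E\ge K-C(N_1+N_2)^{3/2}K^{1/2}. \tag{12}$$
So $e$ is finite, and sequences with bounded energy and atom numbers are bounded in $H^1$. Rescaling components as in Lemma 2 shows that $e$ is continuous.

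Take densities proportional to $(\delta_2,\delta_1)$ with atom numbers at most $\mathbf N$. By Eq. (7) they have $W_0<0$, and $E[u_\sigma]=\sigma W_0+o(\sigma)$ as $\sigma\to0$. Hence $e(\mathbf N)<0$.

Apply Lemma 2, and suppose that $\mathbf y=\mathbf N-\mathbf N^a\ne0$. Write $\mathbf x=\mathbf N^a$, whose two entries are positive. We first claim that
$$\mathbf x\cdot g\mathbf y<0. \tag{13}$$
The vector $g\mathbf N$ is nonpositive and nonzero. So if Eq. (13) failed, we would have
$$\mathbf x\cdot g\mathbf x=\mathbf x\cdot g\mathbf N-\mathbf x\cdot g\mathbf y<0,\qquad \mathbf y\cdot g\mathbf y=\mathbf y\cdot g\mathbf N-\mathbf x\cdot g\mathbf y\le0 .$$
By Eq. (6) the bilinear form factorizes, with $0<t_-<t_+$, as
$$\mathbf x\cdot g\mathbf y=\tfrac12g_{11}\big[(x_1-t_-x_2)(y_1-t_+y_2)+(x_1-t_+x_2)(y_1-t_-y_2)\big].$$
The two inequalities then say that $t_-x_2<x_1<t_+x_2$ and $t_-y_2\le y_1\le t_+y_2$. This makes $\mathbf x\cdot g\mathbf y$ negative after all, and the claim follows.

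Now consider the set of $\mathbf M$ such that
$$0\le\mathbf M\le\mathbf y,\qquad \mathbf x\cdot g\mathbf M\le\mathbf x\cdot g\mathbf y,\qquad e(\mathbf x+\mathbf M)=e(\mathbf x)+e(\mathbf M).$$
It is compact and contains $\mathbf y$. Choose an element with the smallest $M_1+M_2$.

If $e(\mathbf M)=0$, Lemmas 3(i) and 1 give $(g\mathbf x)_i>0$ whenever $M_i>0$. Then $\mathbf x\cdot g\mathbf M\ge0$, contrary to Eq. (13).

If $e(\mathbf M)<0$, Lemma 2 gives a ground state $u^b$ with
$$e(\mathbf x+\mathbf M)=e(\mathbf x)+e(\mathbf N^b)+e(\mathbf M-\mathbf N^b).$$
By subadditivity, $e$ is then additive on each of the pairs $(\mathbf x,\mathbf N^b)$ and $(\mathbf x,\mathbf M-\mathbf N^b)$. Lemma 3(ii) gives $\mathbf x\cdot g\mathbf N^b\ge0$. So $\mathbf M-\mathbf N^b$ belongs to the set, contradicting minimality.

Hence $\mathbf N^a=\mathbf N$, and Lemma 2 finishes the proof. ∎

**Proof of (b).** The hypothesis means $b\ge0$. Since $b_i-b=\delta_i>0$, the matrix with diagonal entries $b_1,b_2$ and off-diagonal entry $b$ is positive definite. Label the species so that $\mu_2\le\mu_1\le0$. Constants $c,C>0$ below do not depend on the ground state. With $\varphi=u_1'/u_1$, Eq. (9) reads
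$$\varphi'+\varphi^2=2(V_1-\mu_1)\ge2V_1. \tag{14}$$

*Step 1: the densities are ordered.* Let $U=\sqrt{\delta_1}u_1$ and $Y=\sqrt{\delta_2}u_2$. Then $V_2-V_1=Y^2-U^2$, so
$$(UY'-YU')'=2UY\,(Y^2-U^2+\mu_1-\mu_2).$$
On a maximal interval where $Y>U$, the Wronskian $UY'-YU'$ would increase strictly. But it is nonnegative at the left end and nonpositive at the right end, its limit at an infinite end being zero. There is thus no such interval. With $\alpha=\delta_2/\delta_1$ and $\beta=b_1+b/\alpha$, we obtain
$$n_1\ge\alpha n_2,\qquad V_1+P\le\beta n_1. \tag{15}$$
By Eq. (7), $Q_2\le N_2\det g/\delta_1<0$. It remains to bound $Q_1=\int V_1$.

*Step 2: a priori bounds.* Multiply Eq. (9) by $u_i$ and integrate. For $i=1$ and $i=2$, respectively,
$$\tfrac12\|u_1'\|_2^2+g_{11}\|n_1\|_2^2\le C\|n_1\|_2\|n_2\|_2,\qquad b_2\|n_2\|_2^2\le\|P\|_\infty N_2\le C\|n\|_2N_2 .$$
Hence $\|n_1\|_2\le C\|n_2\|_2\le CN_2$. Also $\|u_1'\|_2$ and $\|P\|_{H^1}$ are at most $CN_2$.

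Next differentiate Eq. (9) and pair it with $u_i'$. Since $-\frac12\partial_z^2+V_i-\mu_i\ge0$, this gives $\int V_i'n_i'\le0$. Summing over $i$,
$$\int\big(b_1n_1'^2+2bn_1'n_2'+b_2n_2'^2\big)\le\int P'n' .$$
Therefore
$$\|n_i\|_\infty+\|n_i\|_{H^1}+\|P\|_{H^1}\le CN_2. \tag{16}$$

*Step 3: bounded $N_2$.* Let $G$ be $\varphi$ truncated to the interval $[-\sqrt{g_{11}}u_1,\sqrt{g_{11}}u_1]$. It is locally Lipschitz and vanishes at infinity.

Where $\varphi^2<g_{11}n_1$, Eq. (14) gives $G'\ge2V_1-g_{11}n_1$. Almost everywhere else, $G'=\sqrt{g_{11}}|\varphi|u_1\ge g_{11}n_1$. In both cases Eq. (5) yields
$$G'\ge g_{11}n_1-2\gamma|n_1-w*n_1|-2\gamma\,w*n_2 .$$
Moreover $\|n_1-w*n_1\|_1\le\|n_1'\|_1\int|z|w\le C\sqrt{N_1}N_2$. Integrating gives $N_1\le C(N_2+N_2^2)$.

This proves (b) for bounded $N_2$. From now on we take $N_2$ large.

*Step 4: $|\mu_2|\ge cN_2$.* Use the trial densities $(\alpha,1)N_2\rho_0$, where $\rho_0$ is a fixed, sufficiently wide, normalized Gaussian. Equations (7) and (15) and the monotonicity of $e$ give $e(\mathbf N)\le-cN_2^2$. On the other hand,
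$$-e(\mathbf N)\le|g_{12}|\int n_1n_2\le C\|n_2\|_2^2\le CN_2\|n_2\|_\infty .$$
So $\max n_2\ge cN_2$.

Suppose that $N_2\to\infty$ and $\mu_2/N_2\to0$ along a sequence of ground states. Then also $\mu_1/N_2\to0$. Place the maximum of $n_2$ at the origin. By Eq. (16), along a subsequence, $n_i/N_2\to\rho_i$ and $V_i/N_2\to v_i$, weakly in $H^1$ and locally uniformly. The limits satisfy Eq. (5), with $\rho_2(0)>0$ and $\rho_1\ge\alpha\rho_2$.

For a test function $\chi$ we have
$$\int(V_i-\mu_i)\chi^2\ge-\tfrac12\int\chi'^2,\qquad\int(V_i-\mu_i)n_i\chi^2\le\tfrac12\int\chi'^2n_i .$$
The first is the spectral bound, and the second follows by testing Eq. (9) with $\chi^2u_i$. Dividing by $N_2$ and $N_2^2$, respectively, we obtain $v_i\ge0$ and $v_i\rho_i=0$.

At a zero of $\rho_1$, $\rho_2$ would vanish too, and then $v_1=-\gamma w*(\rho_1+\rho_2)<0$. So $\rho_1>0$ everywhere, and $v_1\equiv0$. Now $0\le v_2=\delta_2\rho_2-\delta_1\rho_1\le0$, so $\rho_1=\alpha\rho_2$. The equation $v_1=0$ becomes
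$$[\alpha g_{11}+g_{12}+\gamma(1+\alpha)q(k)]\,\hat\rho_2(k)=0 .$$
Since $q$ is strictly increasing in $|k|$, the bracket has at most two zeros. Hence $\rho_2=0$, a contradiction.

*Step 5: the core has bounded size.* Let $S=\{P\ge|\mu_2|/2\}$. This set is compact. It is nonempty because $V_2\le\mu_2$ at the maximum of $u_2$. Choose a maximal family $z_1,\dots,z_p\in S$ with mutual distances at least 1, and put
$$r(z)=\min_j|z-z_j|-1 .$$
Then $r<0$ on $S$. Equation (4) implies $P(z)\ge cP(z_j)(1+|z-z_j|)^{-3}$, so by Step 4
$$P\ge cN_2(2+r)^{-3}. \tag{17}$$
Since $\|P\|_2\le CN_2$, it follows that $p\le C$.

Equation (9) implies $n_i''\ge4(V_i-\mu_i)n_i$. Outside $S$ this gives
$$n_2''\ge2|\mu_2|n_2\ge n_2 .$$
Comparison with exponentials on each component of the complement of $S$ shows that
$$n_2\le CN_2e^{-r}\quad\text{on }\mathbb R. \tag{18}$$

*Step 6: an identity for $P''$.* Let $\theta=\gamma/b_1$, so that $0<\theta<1$. Equation (5) gives $b_1n=V_1+\delta_1n_2+P$. Hence
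$$\hat P=\frac{\theta\hat w}{1-\theta\hat w}\,(\hat V_1+\delta_1\hat n_2).$$
With $s=k^2\ell^2/2$ we have $\hat w=h(s)$, where
$$h(s)=\int_0^\infty\frac{te^{-t}}{t+s}\,dt=1-se^sE_1(s)$$
and $E_1$ is the exponential integral.

The function $h$ is analytic off the negative axis, is continuous up to either side of that cut, and vanishes at infinity. It lies in $(0,1]$ for $s\ge0$ and is nonreal for nonreal $s$. On the cut, $\operatorname{Im}h(-t+\mathrm i0)=-\pi te^{-t}$. Consequently $|1-\theta h|\ge c$ on the closed cut plane. Cauchy's formula then gives
$$\frac{\theta\hat w}{1-\theta\hat w}=\int\frac{\kappa^2}{\kappa^2+k^2}\,\omega(\kappa)\,d\nu,\qquad \omega=\frac{\theta}{|1-\theta h(-\kappa^2\ell^2/2+\mathrm i0)|^2}\le C .$$
Multiplying by $-k^2$, we find
$$P''=L(V_1+\delta_1n_2),\qquad Lf(z)=\int J(y)\,[f(z+y)-f(z)]\,dy. \tag{19}$$
The kernel $J(y)=\frac12\int\kappa^3e^{-\kappa|y|}\omega\,d\nu$ is even and satisfies $0\le J\le C(1+|y|)^{-5}$.

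*Step 7: the exterior carries bounded charge.* On $\Omega=\{r>0\}$ we use the Keller–Osserman-type barrier
$$F(z)=\sum_j(|z-z_j|-1)^{-2},\qquad r^{-2}\le F\le pr^{-2},\qquad F''\le6F^2 .$$
By Eqs. (17) and (18), on $\Omega$,
$$Ln_2\le J*n_2\le CN_2(2+r)^{-5}\le CPF .$$
Also on $\Omega$, $n_2''\ge0$ and $n_1''\ge4V_1n_1$. Insert these facts, with Eqs. (15) and (19), into $V_1''=b_1n_1''+bn_2''-P''$. At every point of $\Omega$ where $V_1>0$ we obtain
$$V_1''+LV_1\ge c_0V_1(V_1+P)-CPF,\qquad c_0=4b_1/\beta. \tag{20}$$

We claim that $V_1\le AF$ on $\Omega$ for a constant $A$. If not, $V_1-AF$ has a positive maximum at some $z_0\in\Omega$, because $F\to\infty$ at $\partial\Omega$ and $V_1\to0$ at infinity. At $z_0$ we have $V_1''\le6AF^2$. We now bound $LV_1(z_0)$, writing $r=r(z_0)$.

If $r\le1$, Eqs. (16) and (17) give $LV_1\le CN_2\le CPF$.

If $r>1$, we split the integral in Eq. (19) at $|y|=r/2$.

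- For $|y|\le r/2$, the increment of $V_1$ is at most that of $AF$. Since $J$ is even and has a finite second moment, Taylor's formula bounds this part by $CAr^{-4}$.
- For $|y|>r/2$ we have $J\le Cr^{-5}$. The increment of $V_1$ is at most $AF(z_0+y)$ where $r(z_0+y)\ge1$. On the remaining set, of measure at most $4p$, it is at most $CN_2$. This part is therefore at most $C(A+N_2)r^{-5}$.

In both cases $LV_1\le CAF^2+CPF$ at $z_0$, by Eq. (17). Equation (20) becomes
$$c_0A^2F^2+c_0APF\le CAF^2+CPF ,$$
with $C$ independent of $A$. This is false once $c_0A>C$, which proves the claim. Hence
$$\int_{r\ge1}\max(V_1,0)\le C. \tag{21}$$

*Step 8: the core carries bounded charge.* Let $\chi$ equal 1 for $r\le1$, $2-r$ for $1\le r\le2$, and 0 for $r\ge2$. Its support has measure at most $6p$, and $P\ge c_1N_2$ there by Eq. (17).

Let $\Theta$ be a fixed Lipschitz function of $n_1/N_2$ with values in $[0,1]$. We take it equal to 0 below $c_1/(2\beta)$ and to 1 above $c_1/\beta$. Where $\chi>0$ and $\Theta<1$, Eq. (15) shows that $V_1<0$. Using Eq. (14),
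$$\int\chi V_1\le\int\chi\Theta V_1\le\tfrac12\int\big[\chi\Theta\varphi^2-(\chi\Theta)'\varphi\big].$$
On the support of $\chi\Theta$ we have $|\varphi|=|n_1'|/(2n_1)\le C|n_1'|/N_2$ and $|(\chi\Theta)'|\le C(1+|n_1'|/N_2)$. By Eq. (16),
$$\int\chi V_1\le C\int_{r\le2}\big(1+n_1'^2/N_2^2\big)\le C .$$
Together with Eq. (21), this gives $Q_1=\int V_1\le C$. ∎

#### 2. Quasi-2D symbiotic dipolar soliton

In the plane, a very wide state has interaction energy close to $W_0$. For a very narrow state the limiting form is $W_\infty=W_0+\frac\gamma2\langle n,\zeta(D)n\rangle$. Define
$$\mathcal B(\mathbf N)=\sup\frac{-W_0[u]}{K[u]},\qquad\mathcal C(\mathbf N)=\sup\frac{-W_\infty[u]}{K[u]},$$
with both suprema taken over $u\ne0$ satisfying $\int n_i\le N_i$. We allow $N_1=\infty$ in these definitions. Both functions are nondecreasing and homogeneous of degree one.

**Theorem 2.** *Let $d=2$, $N_1,N_2>0$, and assume Eq. (6).*

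*(a) A ground state exists if and only if $\mathcal C(\mathbf N)<1<\mathcal B(\mathbf N)$. In that case the problem is compact at $\mathbf N$. If $\mathcal B\le1$, then $e=0$. If $\mathcal C\ge1$, then $e=-\infty$.*

*(b) One has $0<\mathcal C<\mathcal B<\infty$, also for $N_1=\infty$. Hence every ratio $N_1/N_2$ admits solitons in a nonempty bounded open interval of total atom numbers.*

*(c) For each $N_2$ in the nonempty interval $1/\mathcal B(\infty,1)<N_2<1/\mathcal C(\infty,1)$, a ground state exists for all sufficiently large $N_1$.*

**Proof of (b).** If $W_0<0$, then $\|n_1\|_2\le C\|n_2\|_2$, and
$$-W_0\le C\|n_2\|_2^2\le CN_2K .$$
So $\mathcal B<\infty$, even for $N_1=\infty$. Densities proportional to $(\delta_2,\delta_1)$ and strongly stretched along $z$ have $W_\infty<0$, so $\mathcal C>0$.

Take a maximizing sequence for $\mathcal C$, dilated so that $K=1$. By the preceding bounds, $n^k$ is bounded in $L^2$ and $\|n_2^k\|_2\ge c$. Applying Eq. (10) to $u_2^k$, we may assume after translations that $n^k\rightharpoonup n^*\ne0$ in $L^2$. Weak lower semicontinuity gives
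$$\mathcal B-\mathcal C\ge\tfrac\gamma2\langle n^*,\zeta(D)n^*\rangle>0 .$$
The last assertion of (b) follows by homogeneity.

**Proof of (a).** If $\mathcal B\le1$, then $E\ge\frac\gamma2\langle n,q(D)n\rangle>0$ for every admissible state. So $e=0$, and it is not attained.

Let $\mathcal C\ge1$. As in the one-component problem [10], the borderline is decided by the correction to $W_\infty$. For the sequence used above,
$$E[u^k_\sigma]=\sigma^2(1+W_\infty[u^k])-\tfrac\gamma2\langle n^k,s_\sigma(D)n^k\rangle,\qquad s_\sigma=\zeta\int\frac{\sigma^2\kappa^2\,d\nu}{\sigma^2k^2+\kappa^2}\ge0 .$$
Passing to the limit along the sequence at fixed $\sigma$, and using the monotonicity of $e$, gives
$$e(\mathbf N)\le-\tfrac\gamma2\langle n^*,s_\sigma(D)n^*\rangle .$$
As $\sigma\to\infty$, $s_\sigma$ increases to $k_z^2/(\ell^2k^4)$, which is not integrable at the origin. Since $n^*\in L^1$ and $\hat n^*(0)>0$, we conclude that $e=-\infty$.

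Now let $\mathcal C<1<\mathcal B$. Split the momenta at $|k|=\Lambda$, and use Eq. (3), $|\hat n|\le N_1+N_2$, and $\|n\|_2^2\le C(N_1+N_2)K$. This gives
$$E\ge\big[1-\mathcal C-C(N_1+N_2)\Lambda^{-2}\big]K-C\Lambda^2(N_1+N_2)^2. \tag{22}$$
For large $\Lambda$, this shows that $e$ is finite and that the energy controls the $H^1$ norm. Also $E[u_\sigma]/\sigma^2\to K+W_0$ as $\sigma\to0$, so $\mathcal B>1$ implies $e(\mathbf N)<0$.

Apply Lemma 2, and suppose that $\mathbf M=\mathbf N-\mathbf N^a\ne0$. If $e(\mathbf M)=0$, Lemma 3(i) gives a vanishing chemical potential, which Lemma 1 forbids. If $e(\mathbf M)<0$, Lemma 2 applied to the remainder gives a ground state $u^b$. Subadditivity then forces $e(\mathbf N^a+\mathbf N^b)=e(\mathbf N^a)+e(\mathbf N^b)$, which Lemma 3(ii) forbids. Hence $\mathbf N^a=\mathbf N$.

**Proof of (c).** We have $\mathcal C(\mathbf N)\le N_2\,\mathcal C(\infty,1)<1$. As $N_1\to\infty$, $\mathcal B(\mathbf N)$ increases to $N_2\,\mathcal B(\infty,1)>1$. Now apply (a). ∎

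The smallest soliton can be located exactly. By Eq. (7), the minimum of $\mathbf x\cdot g\mathbf x$ on the line $x_1+x_2=1$ is $g_*=\det g/(\delta_1+\delta_2)$. Also $K\ge\frac12\|\nabla\sqrt n\|_2^2$. We use the sharp inequality $\|v\|_4^4\le(2/N_T)\|v\|_2^2\|\nabla v\|_2^2$, where $N_T\approx11.70$ and equality holds for the Townes profile [16]. It gives
$$\mathcal B(\mathbf N)\le2|g_*|(N_1+N_2)/N_T ,$$
with equality when $N_1/N_2=\delta_2/\delta_1$. For erbium with $\ell=1/\sqrt3\ \mu$m, as in Ref. [11], $\lambda a_0\approx4.595\times10^{-4}$. The threshold is then $N_1+N_2\approx454$, reached at the ratio $81:68$.

For $N_1=N_2$, a Gaussian whose $x$ and $z$ widths have ratio $t$ gives
$$\mathcal C\ge\frac{\lambda a_0(N_1+N_2)}{\pi}\,\frac{t}{1+t^2}\Big(27.75-\frac{195\,t}{1+t}\Big).$$
Taking $t=0.08$ shows that there is no ground state for $N_1=N_2\ge3300$. Reference [11] places the collapse near $N_1=N_2=10^4$. We cannot tell whether the difference comes from the prefactor mentioned in Sec. II B, from the numerical grid, or from metastable states.

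### B. Dynamical stability

**Theorem 3.** *In the setting of Theorem 1(a), or of Theorem 2 with $\mathcal C<1<\mathcal B$, let $\mathcal G$ be the set of ground states. For every $\varepsilon>0$ there is $\delta>0$ such that any solution of Eq. (1) starting within $H^1$ distance $\delta$ of $\mathcal G$ exists for all time and stays within distance $\varepsilon$ of $\mathcal G$.*

*Proof.* The nonlinearity in Eq. (1) derives from $W$, is gauge invariant in each component, and is Lipschitz from $L^4$ to $L^{4/3}$ on bounded sets. For such nonlinearities in $d\le2$, the Cauchy problem is locally well posed in $H^1$ and conserves $E$, $N_1$ and $N_2$. Solutions continue as long as their $H^1$ norm stays bounded. This is Theorem 4.3.1 of Ref. [17], whose proof applies unchanged to two components.

Equations (12) and (22) give a uniform $H^1$ bound for data near $\mathcal G$. In two dimensions we use here that $\mathcal C<1$ persists for nearby atom numbers, by monotonicity and homogeneity. These solutions are therefore global.

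We conclude by the Cazenave–Lions argument [18]. Suppose that solutions $u^k$ start ever closer to $\mathcal G$ but are at distance at least $\varepsilon$ from it at times $t_k$. By the conservation laws, $u^k(t_k)$ is minimizing at $\mathbf N$. By compactness, a translated subsequence converges to a point of $\mathcal G$. This is a contradiction, since $\mathcal G$ is translation invariant. ∎

## IV. Summary

We have replaced the numerical evidence for symbiotic dipolar solitons by existence and stability theorems, and located the boundary of their existence domain. Equation (6) is necessary and sufficient for a mixture to have a ground state at some atom numbers.

In the quasi-1D model, ground states of every size exist throughout the window (11). For $a_{12}\ge-2a_{\rm dd}$, they can exceed it only by a bounded number of atoms. In the quasi-2D model, ground states exist exactly when $\mathcal C<1<\mathcal B$. This domain includes solitons in which a fixed number of minority atoms binds arbitrarily many majority atoms.

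The results concern ground states of the reduced mean-field models with equal masses and dipole moments. We have not computed $Q_*$, decided existence in the strip $0<\max_iQ_i\le Q_*$, or proved uniqueness of the ground state.
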